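\documentclass[journal]{IEEEtran}

\usepackage{cite,amsmath}
\usepackage{amssymb,amsfonts,amsthm,cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The Designed Distance of Reed-Solomon Subcodes with Sparse Parity Checks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We study how much distance a Reed-Solomon code can guarantee for a subcode whose parity-check matrix has a prescribed support.
We determine the column weights for which the Hall-type condition for distance $d$ always suffices: they are all weights other than $2,\dots,d-3$.
For almost all high-rate supports of column weight $w\geq 3$, the best linear code has distance linear in its length, while the best Reed-Solomon parent code, over any field, has distance exactly $w+2$.
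\end{abstract}

\section{Introduction}
In low-density parity-check codes \cite{gallager} and in locally recoverable codes \cite{tamobarg}, each parity check may involve only a prescribed set of symbols. We call such a prescription a mask.
The largest minimum distance $d^\star$ that a mask allows is given by a Hall-type condition (see (\ref{eq_hall}) below), and a random filling over a large field attains it \cite{han}.
Such a filling comes with no algebraic decoder.

One would therefore like the code to lie inside a Reed-Solomon code whose distance is $d^\star$, or at least close to it.
For constraints on the generator matrix, the optimum can always be reached in this way. This follows from the GM-MDS theorem, conjectured by Dau \textit{et al.} \cite{dau} and proved by Lovett \cite{lovett} and by Yildiz and Hassibi \cite{yildiz}.

Less is known about constraints on the parity checks.
The codes of Tamo and Barg \cite{tamobarg} are optimal Reed-Solomon subcodes for one structured family of masks.
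Han \textit{et al.} \cite{han} posed the general question. They observed that the GM-MDS theorem answers it when the mask allows an MDS code.
They also found a $12\times 36$ mask with $d^\star=6$ for which no Reed-Solomon parent of distance $6$ exists, and they asked for tight conditions on the mask.
Their example leaves open whether the loss can exceed one, and whether it occurs for more than a few special masks.

We give the tight condition in terms of column weights.
The inequality $d^\star\geq d$ guarantees a Reed-Solomon parent of distance $d$ if no column has weight between $2$ and $d-3$, and each of these weights destroys the guarantee.
In particular, the optimum can be reached whenever $d^\star\leq4$, and for every larger value of $d^\star$ some mask allows only $4$.
The loss is also typical. For a random mask of column weight $w\geq3$ and high enough constant rate, $d^\star$ is linear in the length, but the best parent has distance exactly $w+2$.
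We do not obtain a criterion that decides every individual mask, and neither the rate threshold nor the field size in our results is explicit.

Section II expresses containment in a Reed-Solomon code as a matrix factorization.
Section III states the classification of column weights and the sufficient condition behind its positive half.
Section IV gives the theorem on random masks, which supplies the negative half.
The two longer proofs are in the Appendices.

\subsection{Notation}
Boldface is used for matrices and column vectors, and $[n]=\{1,\dots,n\}$.
The algebraic closure of a field $\mathbb F$ is $\overline{\mathbb F}$.
We identify a point of projective space with a vector that represents it, and the dimension of a span is always its dimension as a vector space.
A statement holds for a general point of an irreducible variety if it holds on a dense open subset.

\section{Parity Checks of Reed-Solomon Subcodes}
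Let $2\leq d\leq n+1$. Throughout, $r=d-1$ and
\begin{equation}
\mathbf v(\alpha)=(1,\alpha,\dots,\alpha^{r-1})^T,\quad \mathbf v(\infty)=(0,\dots,0,1)^T .
\end{equation}
The points $\mathbf v(\alpha)$ with $\alpha\in\overline{\mathbb F}\cup\{\infty\}$ form the rational normal curve $\Gamma$. Any $r$ of them are linearly independent.

For distinct $\alpha_1,\dots,\alpha_n\in\mathbb F$, let $\mathbf V$ be the matrix with columns $\mathbf v(\alpha_j)$.
Its kernel is a generalized Reed-Solomon code of distance $d$. Every such code has this form up to a scaling of the coordinates, which does not affect supports.
The code with parity-check matrix $\mathbf H\in\mathbb F^{m\times n}$ lies in $\ker\mathbf V$ if and only if $\mathbf V=\mathbf A\mathbf H$ for some $\mathbf A\in\mathbb F^{r\times m}$.
In terms of the columns $\mathbf a_i$ of $\mathbf A$, this reads
\begin{equation}
\label{eq_cert}
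\mathbf v(\alpha_j)=\sum_{i=1}^m\mathbf H_{ij}\mathbf a_i,\qquad j\in[n].
\end{equation}
The decoder of the parent code then corrects $\lfloor r/2\rfloor$ errors in the subcode.
Since we allow every field, our upper bounds also apply to the designed distance of an alternant parent, such as a BCH or Goppa code.

\section{Support Constraint on the Parity-Check Matrix}
A \emph{mask} is a list of nonempty sets $S_1,\dots,S_n\subset[m]$, and $|S_j|$ is the \emph{weight} of column $j$.
A matrix $\mathbf H$ \emph{obeys} the mask if $\mathbf H_{ij}=0$ whenever $i\notin S_j$.
Let $\rho$ be the largest number of columns that can be matched to distinct rows in their supports. This is the largest rank of such a matrix.

If the columns in $J\subset[n]$ touch fewer than $|J|$ rows, then they are dependent. So the distance of $\ker\mathbf H$ is at most
\begin{equation}
\label{eq_hall}
d^\star=\min\Biggl\{|J|\;:\;\biggl|\bigcup_{j\in J}S_j\biggr|<|J|\Biggr\},
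\end{equation}
with $d^\star=n+1$ if there is no such $J$. Over large fields this bound is attained \cite[Theorem 1]{han}.

Following \cite{han}, a \emph{certificate of distance $d$} is a solution of (\ref{eq_cert}) in which $\mathbf H$ obeys the mask and the $\alpha_j$ are distinct.
It has \emph{full rank} if $\operatorname{rank}\mathbf H=\rho$. The definition in \cite{han} is the full rank case with $\rho=m$.
Deleting the last coordinate in (\ref{eq_cert}) turns a certificate of distance $d\geq3$ into one of distance $d-1$.

\Cref{thm_weights} describes when (\ref{eq_hall}) is the only obstruction to a certificate. We derive it from \Cref{cor_light,cor_random}, which come later.

\begin{theorem}
\label{thm_weights}
For $d\geq2$ and a set $W$ of positive integers, the following are equivalent.
\begin{enumerate}
\item Every mask with weights in $W$ and $d^\star\geq d$ has a full rank certificate of distance $d$ over every sufficiently large finite field.
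\item Every mask with weights in $W$, $d^\star\geq d$ and $\rho=m$ has a certificate of distance $d$ over some field.
\item No $w\in W$ satisfies $2\leq w\leq d-3$.\hfill$\diamond$
\end{enumerate}
\end{theorem}
\begin{proof}
Assume 3). A column of weight at most $d-3$ then has weight one. Such columns occur only if $d\geq4$, and they lie in distinct rows because $d^\star\geq d$. So \Cref{cor_light} gives 1). Clearly 1) implies 2).

Suppose that 3) fails for $w$. By \Cref{cor_random}, some mask with all weights $w$ has $d^\star\geq d$ and no certificate of distance $w+3\leq d$.
Fix a maximum matching. For each unmatched row, append a column of weight $w$ that contains this row. The new mask has $\rho=m$.
The matching number has risen by the number of new columns, so each of them is a coloop of the transversal matroid on the columns. Hence the minimal unmatchable sets are unchanged, and so is $d^\star$.
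A certificate for the new mask would restrict to one for the old mask. Thus 2) fails.
\end{proof}

For $d\leq4$, condition 3) holds for every $W$.
For $d\geq5$, take the mask from the proof with $w=2$, and add a disjoint block of $d$ columns, each supported on the same $d-1$ new rows. The result has $\rho=m$ and $d^\star=d$, and it has no certificate of distance $5$.

\subsection{Existence of certificates}
Our sufficient condition assigns each column to one of its rows. It requires an inequality of GM-MDS type only among columns that are assigned to the same row.

\begin{theorem}
\label{thm_exist}
Let $\mu:[n]\to[m]$ satisfy $\mu(j)\in S_j$ for all $j$. Suppose that
\begin{equation}
\label{eq_local}
\biggl|\bigcap_{j\in\Omega}S_j\biggr|+\sum_{j\in\Omega}\bigl(r-1-|S_j|\bigr)\leq r-2
\end{equation}
for every set $\Omega$ of two or more columns of weight at most $r-1$ on which $\mu$ is constant.
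Then, over every sufficiently large finite field, there is a certificate of distance $r+1$ with $\operatorname{rank}\mathbf H\geq|\mu([n])|$.
\hfill$\diamond$
\end{theorem}
\begin{proof}
This is proved in Appendix \ref{app_exist}.
\end{proof}

\begin{corollary}
\label{cor_light}
Suppose that $d^\star\geq d$ and that the columns of weight at most $d-3$ can be matched to distinct rows.
Then there is a full rank certificate of distance $d$ over every sufficiently large finite field.
\hfill$\diamond$
\end{corollary}
\begin{proof}
Call a column light if its weight is at most $r-2$.
By augmenting the given matching, we get a maximum matching that covers all light columns. Let $\mu$ agree with it.
Consider the unmatched columns $j$ of weight $r-1$ one at a time. Since $d^\star>r$, at most $r-1$ columns have their support inside $S_j$, and $j$ is one of them. So we can choose $\mu(j)\in S_j$ different from the rows already assigned to the others.
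Assign each remaining column to any row of its support.

Let $\Omega$ be as in \Cref{thm_exist}. Its columns of weight $r-1$ have distinct supports, which gives (\ref{eq_local}) if $\Omega$ has no light column.
Otherwise it has exactly one light column $j$, and $S_j$ lies in none of the other supports. The left side of (\ref{eq_local}) is then at most $(|S_j|-1)+(r-1-|S_j|)$.
Finally, $|\mu([n])|=\rho$.
\end{proof}

\Cref{thm_exist} gives more at low rates. Suppose that all columns have weight $w\geq2$, that any two share at most one row, and that each row meets at most $\kappa w$ columns, for an integer $\kappa\geq2$.
Hall's theorem gives a map $\mu$ that uses each row at most $\kappa$ times. Then (\ref{eq_local}) holds for $d=w+2+\lfloor(w-2)/(\kappa-1)\rfloor$.
This value drops to $w+2$ once $\kappa\geq w$. We show next that at high rates no construction does better for a typical mask.

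\section{Main Theorem}
In this section $w\geq2$ and $r=w+2$. A column of weight $w$ then imposes one polynomial equation on $\mathbf A$, which we now write down.
For $\mathbf x_1,\dots,\mathbf x_w\in\mathbb F^r$, expand
\begin{equation}
\label{eq_bezout}
\frac{\det[\mathbf v(y),\mathbf v(z),\mathbf x_1,\dots,\mathbf x_w]}{y-z}=\sum_{k,l=0}^{r-2}\mathbf B_{kl}\,y^kz^l
\end{equation}
and put $\Phi(\mathbf x_1,\dots,\mathbf x_w)=\det\mathbf B$.
This is a polynomial of degree $w(w+1)$ with integer coefficients. \Cref{prop_chow} gives its meaning.

\begin{proposition}
\label{prop_chow}
Over any field, $\Phi(\mathbf x_1,\dots,\mathbf x_w)=0$ if and only if the $\mathbf x_i$ are linearly dependent or their span over $\overline{\mathbb F}$ contains a point of $\Gamma$.
\hfill$\diamond$
\end{proposition}
\begin{proof}
If the $\mathbf x_i$ are dependent, then $\mathbf B=0$.
Otherwise, the linear forms that vanish on them have a basis of two elements. Evaluating these forms at $\mathbf v(y)$ gives polynomials $f,g$ of degree at most $r-1$.
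The numerator in (\ref{eq_bezout}) is a nonzero multiple of $f(y)g(z)-f(z)g(y)$, so $\mathbf B$ is a nonzero multiple of their B\'ezout matrix.
Up to sign, the determinant of that matrix is the resultant of $f$ and $g$ as binary forms of degree $r-1$ \cite[Chapter 12]{gkz}. It vanishes exactly when they have a common zero in $\overline{\mathbb F}\cup\{\infty\}$.
\end{proof}

When $n$ is much larger than $m$, there are far more equations than entries of $\mathbf A$. They still have many solutions, for instance those with every $\mathbf a_i$ on $\Gamma$.
\Cref{thm_main} says that for a random mask, none of these solutions yields distinct evaluation points.

\begin{theorem}
\label{thm_main}
For every $w\geq2$, there are constants $c,m_0,\eta>0$ with the following property.
Let $m\geq m_0$ and $n\geq cm$, and let $S_1,\dots,S_n$ be independent uniformly random $w$-subsets of $[m]$.
With probability at least $1-e^{-\eta n}$, there is no field over which the mask has a certificate of distance $w+3$.
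\hfill$\diamond$
\end{theorem}
\begin{proof}
This is proved in Appendix \ref{app_main}.
\end{proof}

Together with the usual expansion estimate for random bipartite graphs, \Cref{thm_main} gives \Cref{cor_random}.

\begin{corollary}
\label{cor_random}
Fix $w\geq2$ and an integer $\beta\geq\max\{c,2\}$, and let $n=\beta m$.
With probability tending to one as $m\to\infty$, the largest distance of a certificate for the random mask is exactly $w+2$, while
\begin{equation}
d^\star\geq\begin{cases}\delta n,& w\geq3,\\ \delta\log n,& w=2,\end{cases}
\end{equation}
where $\delta>0$ depends only on $\beta$.
\hfill$\diamond$
\end{corollary}
\begin{proof}
For $k\leq m/2$, the probability that some $k$ columns lie within $k-1$ rows is at most
\begin{equation}
\binom nk\binom m{k-1}\Bigl(\frac km\Bigr)^{wk}\leq\frac{2k}m\Bigl(e^2\beta\Bigl(\frac km\Bigr)^{w-2}\Bigr)^k .
\end{equation}
For $w\geq3$, the sum over $k\leq m/(2e^2\beta)$ is at most $4/m$.
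For $w=2$, the sum over $k\leq\log m/(2\log(e^2\beta))$ is $O(m^{-1/2}\log^2m)$.
This proves the bounds on $d^\star$.
\Cref{cor_light} now gives a full rank certificate of distance $w+2$, and \Cref{thm_main} excludes larger distances.
\end{proof}

\appendices
\section{Proof of \Cref{thm_exist}}\label{app_exist}
We use the GM-MDS theorem \cite{lovett,yildiz}, which states the following.
Let $N\geq k$ and $q\geq N+k-1$. Suppose that $k$ subsets of $[N]$ are given, any $s\geq1$ of which have at most $k-s$ common elements.
Then there are distinct $t_1,\dots,t_N\in\mathbb F_q$ and a basis of the polynomials of degree less than $k$ whose $l$th member vanishes at $t_i$ for every $i$ in the $l$th subset.

Now let $Z_1,Z_2,\dots\subset[m]$ have $k_l=k-|Z_l|\geq1$, and suppose that every nonempty set $\Omega$ of indices satisfies
\begin{equation}
\label{eq_gm}
\biggl|\bigcap_{l\in\Omega}Z_l\biggr|+\sum_{l\in\Omega}k_l\leq k .
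\end{equation}
Apply the theorem with $N=\max\{m,k\}$ to $k_l$ copies of each $Z_l$, padded with empty sets.
It shows that in every characteristic, the spaces
\begin{equation}
\label{eq_spaces}
\Bigl\{g(y)\prod_{i\in Z_l}(y-t_i)\;:\;\deg g<k_l\Bigr\}
\end{equation}
form a direct sum for some values of the $t_i$. So they do whenever a certain minor, which is a nonzero polynomial in the $t_i$, does not vanish.
The number and degrees of these minors are bounded in terms of $k$ and $m$.
For large $q$ we can therefore fix distinct $t_1,\dots,t_m\in\mathbb F_q$ such that the sum is direct for every family that satisfies (\ref{eq_gm}) with $k=r-1$.

We look for a certificate close to the degenerate solution in which $\alpha_j=t_{\mu(j)}$. Introduce unknowns $\varepsilon$, $\mathbf b_i$, $s_j$ and $h_{ij}$ for $i\in S_j$, and put
\begin{align}
\mathbf a_i&=\mathbf v(t_i)+\varepsilon\mathbf b_i,\qquad \alpha_j=t_{\mu(j)}+\varepsilon s_j,\\
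\mathbf H_{ij}&=\delta_{i,\mu(j)}+\varepsilon h_{ij}\qquad(i\in S_j),
\end{align}
where $\delta_{i,\mu(j)}$ is the Kronecker symbol and the other entries of $\mathbf H$ are zero.
The difference of the two sides of (\ref{eq_cert}) is divisible by $\varepsilon$. Let $Y$ be the variety defined by the $rn$ quotients.
At $\varepsilon=0$, its equations become the linear system
\begin{equation}
\label{eq_linear}
s_j\mathbf v'(t_{\mu(j)})-\mathbf b_{\mu(j)}-\sum_{i\in S_j}h_{ij}\mathbf v(t_i)=0,\quad j\in[n],
\end{equation}
where $\mathbf v'$ is the formal derivative.

Let $P\subset[n]$ with $|P|\leq2$. We claim that no nontrivial linear combination of these $rn$ equations involves only the unknowns $s_j$ with $j\in P$.
Represent the coefficients used on the $j$th block by a polynomial $f_j$ of degree less than $r$.
The absence of the other unknowns means that
\begin{align}
f_j(t_i)&=0 &&\text{for } j\in[n],\ i\in S_j,\\
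f_j'(t_{\mu(j)})&=0 &&\text{for } j\notin P,\\
\textstyle\sum_{\mu(j)=i}f_j&=0 &&\text{for } i\in[m].
\end{align}
Fix a row $i$. For $\mu(j)=i$, the polynomial $g_j=f_j/(y-t_i)$ has degree less than $k=r-1$. It vanishes at the points indexed by
\begin{equation}
Z_j=\begin{cases}S_j\setminus\{i\},& j\in P,\\ S_j,& j\notin P.\end{cases}
\end{equation}
If $|Z_j|\geq k$, then $g_j=0$. The remaining columns have weight at most $r-1$, and we check (\ref{eq_gm}) for them.
It is an equality if $|\Omega|=1$.
If $|\Omega|\geq2$ and $\Omega\cap P=\emptyset$, its left side equals that of (\ref{eq_local}).
If $|\Omega|\geq2$ and $\Omega$ meets $P$, then compared with (\ref{eq_local}) the intersection loses one element and the sum gains at most two.
In both cases the left side is at most $r-1$.
So the $g_j$ lie in spaces (\ref{eq_spaces}) that form a direct sum. They add up to zero, so they all vanish. This proves the claim.

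By the claim, (\ref{eq_linear}) has full row rank and does not imply $s_j=s_{j'}$ for any $j\neq j'$.
For $q>\binom n2$, it therefore has a solution over $\mathbb F_q$ with distinct $s_j$. Together with $\varepsilon=0$, this solution is a point $p_0\in Y$.
The Jacobian at $p_0$ with respect to the unknowns other than $\varepsilon$ is the matrix of (\ref{eq_linear}).
Hence $Y$ is smooth at $p_0$ and has a tangent vector there with nonzero $\varepsilon$-component.
The unique component $Y_0$ of $Y$ over $\overline{\mathbb F}_q$ that contains $p_0$ is thus defined over $\mathbb F_q$, and $\varepsilon$ is not identically zero on it.

Let $\Delta$ be a minor of $\mathbf H$ of order $|\mu([n])|$ that is nonzero at $\varepsilon=0$. Consider
\begin{equation}
\label{eq_open}
\varepsilon\,\Delta\prod_{\substack{j<j'\\ \mu(j)=\mu(j')}}(s_j-s_{j'})\prod_{\substack{j<j'\\ \mu(j)\neq\mu(j')}}(\alpha_j-\alpha_{j'}).
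\end{equation}
Every factor other than $\varepsilon$ is nonzero at $p_0$, so (\ref{eq_open}) does not vanish identically on $Y_0$.
Let $b=\dim Y_0$. By the Lang-Weil estimates \cite{langweil}, $Y_0$ has $q^b+O(q^{b-1/2})$ points over $\mathbb F_q$, and (\ref{eq_open}) vanishes at $O(q^{b-1})$ of them.
The constants depend only on the degrees and the number of unknowns, hence only on $m$ and $n$.
For large $q$, some point of $Y_0$ over $\mathbb F_q$ makes (\ref{eq_open}) nonzero, and it gives the required certificate.\hfill$\square$

\section{Proof of \Cref{thm_main}}\label{app_main}
Recall that $r=w+2\geq4$. We first determine the varieties on which $\Phi$ vanishes identically.
The argument adapts the classical proof of the trisecant lemma \cite[Section IV.3]{hartshorne} and works in every characteristic.

\begin{lemma}
\label{lem_variety}
Let $\mathbb F$ be algebraically closed, and let $X\subset\mathbb P^{r-1}$ be an irreducible closed subvariety such that $\Phi$ vanishes on $X^w$.
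Then $X\subset\Gamma$, or the span of $X$ has dimension at most $w$.
\hfill$\diamond$
\end{lemma}
\begin{proof}
We repeatedly use the fact that a general point of $X$ lies outside any fixed subspace that does not contain $X$.
Assume that both conclusions fail.

If the span of $X$ has dimension $w+1$, then it contains finitely many points of $\Gamma$. In this case, $w$ general points of $X$ are independent and their span avoids this finite set, contrary to \Cref{prop_chow}.
So $X$ spans $\mathbb F^r$.

Let $s$ be the least integer such that the span of $s$ general points of $X$ meets $\Gamma$. Then $2\leq s\leq w$, so $s+2\leq r$.
Choose a dense open set $O\subset X^s$ on which the $\mathbf x_i$ are independent smooth points of $X$, their span $\Lambda$ meets $\Gamma$, and the span of no proper subset of them does.
Let $Z$ be a component of
\begin{equation}
\{(\mathbf x_1,\dots,\mathbf x_s,\mathbf c)\in O\times\Gamma\;:\;\mathbf c\in\Lambda\}
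\end{equation}
that dominates $O$. As $\Lambda\cap\Gamma$ is finite, $\dim Z=s\dim X$.

At any point of $Z$ we have $\mathbf c=\sum_i h_i\mathbf x_i$ with all $h_i\neq0$.
Let $T_i\subset\mathbb F^r$ be the tangent space at $\mathbf x_i$ to the cone over $X$, and let $T_{\mathbf c}$ be the tangent space at $\mathbf c$ to the cone over $\Gamma$.
Differentiating the relation shows that the tangent space of $Z$ lies in the kernel of
\begin{equation}
(\dot{\mathbf x}_1,\dots,\dot{\mathbf x}_s,\dot{\mathbf c})\longmapsto\dot{\mathbf c}-\sum_i h_i\dot{\mathbf x}_i \bmod\Lambda .
\end{equation}
The domain is the tangent space of $X^s\times\Gamma$, which has dimension $\dim Z+1$. So this map has rank at most one, and
\begin{equation}
\label{eq_tangent}
\dim(T_{\mathbf c}+T_1+\dots+T_s)\leq s+1 .
\end{equation}

If $\dim X\geq2$, then $T_1$ and general points $\mathbf x_2,\dots,\mathbf x_s$ span at least $s+2$ dimensions, contrary to (\ref{eq_tangent}). So $X$ is a curve.
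In the same way, adding general points $\mathbf x_3,\dots,\mathbf x_s$ shows that $\dim(T_1+T_2)\leq3$.
Thus any two tangent lines of $X$ at smooth points meet.
Pairwise intersecting lines are coplanar or concurrent, and $X$ is not planar. Hence these lines pass through a common point $\mathbf o$.

The point $\mathbf c$ is not constant on $Z$, because the span of $s$ general points avoids any fixed point.
By the exchange property of transcendence bases, we can relabel so that $(\mathbf x_1,\dots,\mathbf x_{s-1},\mathbf c)$ defines a dominant map $Z\to X^{s-1}\times\Gamma$.
Adding general points $\mathbf x_2,\dots,\mathbf x_{s-1}$ and using (\ref{eq_tangent}), we get $\dim(T_{\mathbf c}+T_1)\leq3$.
This is a closed condition, so every tangent line of $\Gamma$ meets every tangent line of $X$.
A tangent line of $\Gamma$ that missed $\mathbf o$ would span, with $\mathbf o$, a plane containing $X$. So all tangent lines of $\Gamma$ pass through $\mathbf o$.
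However, the tangent lines at $0$ and $\infty$ are spanned by the first two and the last two unit vectors. They are disjoint since $r\geq4$, a contradiction.
\end{proof}

The next lemma turns this into a statement about finite lists of vectors. For a $w$-subset $S\subset[m]$, write $\Phi(\mathbf a_S)$ for the value of $\Phi$ on the vectors $\mathbf a_i$, $i\in S$, in increasing order of $i$.

\begin{lemma}
\label{lem_cases}
There is $\gamma\in(0,1)$, depending only on $w$, such that any vectors $\mathbf a_1,\dots,\mathbf a_m\in\mathbb F^r$ over any field, with $m\geq w$, satisfy one of the following.
\begin{enumerate}
\item At least a fraction $\gamma$ of the $w$-subsets $S$ have $\Phi(\mathbf a_S)\neq0$.
\item At least $\gamma m$ of the $\mathbf a_i$ are multiples of points of $\Gamma$.
\item At least $\gamma m$ of the $\mathbf a_i$ lie in one subspace of dimension at most $w$.\hfill$\diamond$
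\end{enumerate}
\end{lemma}
\begin{proof}
Call a list of vectors \emph{bad} if $\Phi$ vanishes on any $w$ of them, none of them is a multiple of a point of $\Gamma$, and any $w+1$ of them are independent.
We claim that for some $N>w$, there is no bad list of length $N$ over any field.

Each of the three requirements is a Boolean combination of polynomial equations over $\mathbb Z$.
If the claim failed, the compactness theorem of first-order logic would give an infinite bad list over some field, which we may take to be algebraically closed.
Its members are distinct projective points. So their closure has an irreducible component $X$ of positive dimension, and the members that lie in $X$ are dense in $X$.
Since $\Phi$ also vanishes on tuples with a repeated entry, it vanishes on $X^w$.
But $X\not\subset\Gamma$, and $X$ contains $w+1$ independent points. This contradicts \Cref{lem_variety} and proves the claim.

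Put $\gamma=1/(3N^{w+1})$ and suppose that 1), 2) and 3) all fail. Draw $N$ indices from $[m]$ independently and uniformly, and consider the corresponding vectors.
The probability that $\Phi$ is nonzero on some $w$ of them is less than $N^w\gamma$.
The probability that one of them is a multiple of a point of $\Gamma$ is less than $N\gamma$.
The probability that one of them lies in the span of $w$ others is less than $N^{w+1}\gamma$.
The total is less than one, so some outcome is a bad list of length $N$, a contradiction.
\end{proof}

We also need to count zero patterns over all fields at once. For a fixed field, such a bound is due to R\'onyai \textit{et al.} \cite{ronyai}. The extension to all fields is due to Nelson \cite{nelson}, and we include a proof of the form that we use.

\begin{lemma}
\label{lem_patterns}
Let $f_1,\dots,f_M\in\mathbb Z[x_1,\dots,x_D]$ have degree at most $b$. Suppose that the absolute values of the coefficients of each $f_j$ add up to at most $K$, where $K\geq1$.
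As $\mathbb F$ ranges over all fields and $\mathbf x$ over $\mathbb F^D$, the number of distinct sets $\{j:f_j(\mathbf x)\neq0\}$ is at most
\begin{equation}
(1+M\log_2K)\binom{Mb+D}{D}.
\end{equation}
\hfill$\diamond$
\end{lemma}
\begin{proof}
List these sets as $P_1,\dots,P_T$ in nonincreasing order of size, with witnesses $\mathbf x_1,\dots,\mathbf x_T$.
Regard $g_l=\prod_{j\in P_l}f_j$ as a coefficient vector in $\mathbb Z^B$, where $B=\binom{Mb+D}D$. Its Euclidean norm is at most $K^M$.
For $k<l$ we have $P_k\not\subset P_l$, so $g_k(\mathbf x_l)=0$, while $g_l(\mathbf x_l)\neq0$.
Hence $g_l$ is not in the lattice generated by $g_1,\dots,g_{l-1}$.

Add the $g_l$ one at a time, starting from the zero lattice with covolume one.
At most $B$ steps raise the rank, and each of them multiplies the covolume by at most $K^M$. Every other step divides it by at least two.
A lattice of integer vectors has covolume at least one. Therefore $2^{T-B}\leq K^{MB}$.
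\end{proof}

We now prove the theorem. Take $\gamma$ from \Cref{lem_cases} and put $m_0=2w/\gamma$. The constant $c$ is chosen large enough in terms of $w$ for the estimates below.
The vectors $\mathbf a_i$ of any certificate fall under one of the three cases of \Cref{lem_cases}. We bound the probability that a certificate of each kind exists.

\subsection*{Case 1}
By (\ref{eq_cert}) and \Cref{prop_chow}, a certificate has $\Phi(\mathbf a_{S_j})=0$ for all $j\in[n]$.
Let $E$ be the event that some vectors over some field satisfy these $n$ equations and condition 1).
We bound its probability by the double sampling argument of \cite{vc,haussler}.

Draw $n$ further independent sets $S_{n+1},\dots,S_{2n}$. For vectors $\mathbf a_1,\dots,\mathbf a_m$, define their pattern to be
\begin{equation}
\{j\in[2n]:\Phi(\mathbf a_{S_j})\neq0\}.
\end{equation}
Let $E'$ be the event that some pattern has at least $\gamma n/2$ elements and is disjoint from $[n]$.
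Given $S_1,\dots,S_n$ for which $E$ holds, fix witnessing vectors. By the Chernoff bound, their pattern has at least $\gamma n/2$ elements with probability at least $1-e^{-\gamma n/8}\geq1/2$.
Hence $\Pr[E]\leq2\Pr[E']$.

Apply \Cref{lem_patterns} with $M=2n$, $D=(w+2)m$, $b=w(w+1)$, and $K$ depending only on $w$.
For any choice of the $2n$ sets, the number $T$ of patterns satisfies
\begin{equation}
\log_2T\leq\log_2(1+2n\log_2K)+D\log_2\frac{e(2nb+D)}{D}.
\end{equation}
The right side divided by $n$ tends to zero as $n/m\to\infty$. So $T\leq2^{\gamma n/4}$ when $c$ is large.

Now exchange $S_j$ and $S_{n+j}$ with probability $1/2$, independently for $j\in[n]$. This leaves the joint distribution unchanged.
For fixed sets, a pattern with at least $\gamma n/2$ elements ends up disjoint from $[n]$ with probability at most $2^{-\gamma n/2}$. Therefore
\begin{equation}
\label{eq_case1}
\Pr[E]\leq2\cdot2^{\gamma n/4}\cdot2^{-\gamma n/2}=2^{1-\gamma n/4}.
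\end{equation}

\subsection*{Case 2}
Let $U$ be the set of rows $i$ for which $\mathbf a_i$ is a multiple of a point of $\Gamma$, so $|U|\geq\gamma m$.
Any $w+1$ points of $\Gamma$ are independent. If $S_j\subset U$, then (\ref{eq_cert}) therefore forces $\mathbf v(\alpha_j)$ to be proportional to one of the nonzero $\mathbf a_i$.
The $\alpha_j$ are distinct, so at most $m$ columns have their support in $U$.

For a fixed set $U$ of size at least $\gamma m\geq2w$, each $S_j$ lies in $U$ with probability at least $p=(\gamma/2)^w$.
Take $c\geq16/p$, so that $m\leq pn/16$. By the Chernoff bound and a union bound over $U$, the probability that some such $U$ contains at most $m$ of the supports is at most
\begin{equation}
\label{eq_case2}
2^me^{-pn/8}\leq e^{-pn/16}.
\end{equation}

\subsection*{Case 3}
Let $U$ be the set of rows whose vectors lie in the given subspace, so again $|U|\geq\gamma m$.
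This subspace contains at most $w$ points of $\Gamma$. Hence at most $w\leq m$ columns have their support in $U$, and the event bounded in (\ref{eq_case2}) occurs.

\medskip
The probability that a certificate exists over some field is thus at most the sum of (\ref{eq_case1}) and (\ref{eq_case2}). For large $c$, this sum is at most $e^{-\eta n}$, with $\eta>0$ depending only on $w$.\hfill$\square$

\end{document}
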